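\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hi}{\mathcal H}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title{Optimal growth of cocycles for groups without property $FL^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a theorem of Lafforgue, L\'opez Neumann and Paucar proved that a compactly generated group without property $FL^p$, where $2\le p<\infty$, has a 1-cocycle on an $L^p$-space that grows at least like a constant times $n^{1/p}$. We determine the optimal form of this theorem. There is always a nonzero cocycle whose maximal norm on the ball of radius $n$ is at least $n^{1/p}$ times its maximal norm on the generators, for every $n$. For every $p\ge2$, this bound is best possible up to an additive constant. Moreover, the exponent $1/p$ cannot be raised even if the constants may depend on the group: for $p>2$ and $\varepsilon>0$ we construct a finitely generated group without $FL^p$ all of whose cocycles on $L^p$-spaces are $O(n^{1/p+\varepsilon})$.

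\vspace*{2mm}\noindent 2020 Mathematics Subject Classification: 20J06, 22D55, 20F65, 46B04.

\vspace*{2mm}\noindent Keywords and Phrases: cocycles, property $FL^p$, property $(T)$, random walks, Brin--Thompson groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a locally compact group generated by a compact symmetric set $S$, with word length $|\cdot|_S$. A continuous affine isometric action of $G$ on a Banach space $E$ has the form $g\cdot x=\pi(g)x+b(g)$, where $\pi$ is an isometric representation and $b\in Z^1(G,\pi)$ is a \emph{1-cocycle}: $b(gh)=b(g)+\pi(g)b(h)$. We study the \emph{diameter growth}
\[
D_b(n):=\sup_{|g|_S\le n}\|b(g)\|.
\]
For any probability measure $\mu$ on $S$, it dominates the \emph{average growth}
\[
\|b\|_{L^p(\mu^{*n})}:=\Big(\int_G\|b(g)\|^p\,d\mu^{*n}(g)\Big)^{1/p}.
\]
All $L^p$-spaces below are real and separable, and $1<p<\infty$. The group $G$ has \emph{property $FL^p$} if all its cocycles on $L^p$-spaces are bounded.

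\paragraph{The sharp lower bound}
Lafforgue \cite{La} discovered that a group without property $(T)$ has a nonzero Hilbert space cocycle with $D_b(n)\ge(\frac12\sqrt n-2)D_b(1)$. A version for CAT$(0)$ spaces, with the same factor $\frac12$, appears in \cite{BF}. For $L^p$-spaces one has the following.

\begin{thm}[L\'opez Neumann--Paucar {\cite[Theorem 1]{LP}}]\label{LP}
If $G$ does not have property $FL^p$, where $2\le p<\infty$, then it has a nonzero cocycle $b$ on an $L^p$-space such that for all $n\ge1$:
\[
D_b(n)\ge\Big(\tfrac12\big(2^{1-p}(n-1)+1\big)^{1/p}-2\Big)D_b(1).
\]
\end{thm}

Our first result removes both the multiplicative and the additive loss.

\begin{mythm}\label{A}
If $G$ does not have property $FL^p$, where $2\le p<\infty$, then there are a nonzero cocycle $b$ on an $L^p$-space and a symmetric probability measure $\mu$ on $S$ such that for all $n\ge1$:
\[
D_b(n)\ \ge\ \|b\|_{L^p(\mu^{*n})}\ \ge\ n^{1/p}D_b(1).
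\]
If $G$ has property $(T)$, every nonzero cohomology class of every isometric representation on an $L^p$-space contains such a cocycle. If $G$ does not have $(T)$, then for every $1<p<\infty$ one can achieve $D_b(n)\ge\sqrt n\,D_b(1)>0$.
\end{mythm}

Harmonic cocycles on Hilbert spaces are known to satisfy $\|b\|_{L^2(\mu^{*n})}=\sqrt n\,\|b\|_{L^2(\mu)}$, see e.g.\ \cite{IKN}. In \cite[Theorem 3]{LP} this is extended to an inequality for $p$-uniformly convex spaces, at the cost of the convexity constant. We show that for $L^p$-spaces nothing is lost. We then choose $\mu$ and $b$ simultaneously, so that $b$ is $\mu$-harmonic and $\mu$ charges only the generators at which $\|b\|$ is largest.

\paragraph{Optimality of the exponent}
For $p=2$ the exponent is optimal by \cite[Proposition 4]{La}. For $p>2$, upper bounds for diameter growth are left open in \cite[Section 6]{LP}. Since groups without $(T)$ reach $\sqrt n$, a group showing that $1/p$ is the right exponent must have $(T)$ and fail $FL^p$. One then has to control all of its cocycles on all of its elements, which bounds on average growth or on compression do not do.

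\begin{mythm}\label{B}
For every rational number $r>1$ there is a finitely generated group $G_r$ with property $(T)$ such that, for every $p\ge2r$, the group $G_r$ does not have $FL^p$ and every unbounded cocycle $b$ of $G_r$ on an $L^p$-space satisfies
\[
C_b^{-1}n^{r/p}\le D_b(n)\le C_b\,n^{r/p}\qquad(n\ge1)
\]
for some constant $C_b>0$.
\end{mythm}

Letting $r$ tend to $1$, we see that there is no $p\ge2$ for which the exponent in Theorem \ref{LP} can be increased, even with constants depending on $G$, $S$ and $b$. The group $G_r$ is a group of affine isometries of a space of the form $L^r(L^1)$. Its construction relies on the recent theorem of Sauer and Schesler \cite{SS} that high-dimensional Brin--Thompson groups have property $(T)$. So does the next result, whereas Theorem \ref{A} does not.

\paragraph{Optimality of the constant}
The bound of Theorem \ref{A} is uniform in $(G,S)$. Among such bounds it is optimal up to an additive constant.

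\begin{mythm}\label{C}
For every $2\le p<\infty$ there are a finitely generated group $G$ without property $FL^p$ and a constant $C_p$ with the following property. For every $N$ there is a finite symmetric generating set of $G$ for which all cocycles on $L^p$-spaces satisfy
\[
D_b(n)\le(n^{1/p}+C_p)\,D_b(1)\qquad(1\le n\le N).
\]
For $1<p<2$ the same holds with $\sqrt n$ in place of $n^{1/p}$, when $n$ is a power of $4$.
\end{mythm}

Hence for every $2\le p<\infty$, with the infimum taken over all pairs $(G,S)$ without $FL^p$,
\[
n^{1/p}\ \le\ \inf_{(G,S)}\ \sup_{b\ne0}\ \frac{D_b(n)}{D_b(1)}\ \le\ n^{1/p}+C_p\qquad(n\ge1).
\]

\paragraph{Outline of the paper}
Section \ref{S2} fixes notation and recalls known results. Theorem \ref{A} is proved in Section \ref{S3}. Section \ref{S4} establishes a Pythagorean inequality for products of groups with property $(T)$. We use it in Section \ref{S5} to prove Theorem \ref{B} and in Section \ref{S6} to prove Theorem \ref{C}. Section \ref{S7} records what our methods leave open.

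\section{Preliminaries}\label{S2}

The material in this section is standard.

\subsection{Affine actions and harmonic cocycles}

An \emph{action} on a Banach space always means a continuous affine isometric action. The cocycle \emph{based at} $x$ is $b_x(g)=g\cdot x-x$. Thus $b=b_0$, the $b_x$ make up the cohomology class of $b$, and $\|b_x(g)-b_y(g)\|\le2\|x-y\|$. On a uniformly convex space, an action with bounded orbits has a fixed point. By Baire's theorem, every compact subset of $G$ has bounded word length.

For a compactly supported probability measure $\mu$ we write $\mu\cdot x=\int g\cdot x\,d\mu(g)$ and $\pi(\mu)=\int\pi(g)\,d\mu(g)$. The cocycle $b_x$ is \emph{$\mu$-harmonic} if $\mu\cdot x=x$. If $E$ is strictly convex and $\supp\mu$ generates $G$, then every vector fixed by $\pi(\mu)$ is $\pi(G)$-invariant. In that case $\mu$-harmonic coboundaries vanish.

\subsection{Isometries of $L^p$-spaces and property $(T)$}

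By the Banach--Lamperti theorem, an isometric representation of a countable group on $L^p(\Omega)$, $p\neq2$, is the member $z=1/p$ of a family
\begin{equation}\label{lamperti}
\pi_z(g)f=\epsilon_g\,J_g^{z}\,(f\circ g^{-1}),
\end{equation}
where the group acts nonsingularly on $\Omega$, $J_g$ is the Radon--Nikodym derivative and $\epsilon_g$ is a cocycle of signs. The representation $\pi_z$ is isometric on $L^q(\Omega;\mathbb C)$ when $\operatorname{Re}z=1/q$.

The \emph{Gaussian construction} embeds a separable real Hilbert space $\Hi$ linearly and isometrically into some $L^p(\Omega)$, in such a way that the action of the orthogonal group extends to a continuous isometric representation on $L^p(\Omega)$; see \cite[Section 3]{MS}. So the group of affine similarities of $\Hi$ acts on $L^p(\Omega)$ by affine similarities with the same ratios.

A countable group has $(T)$ if and only if it has $FL^2$, and then it is finitely generated \cite{BHV}. A group with $(T)$ has no nonzero continuous homomorphism to a Banach space. We also need the following.

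\begin{thm}\label{known}
Let $G$ be second countable and generated by the compact set $S$.
\begin{enumerate}
\item[(1)] \cite[Theorem 6.1]{Sh} If $G$ does not have $(T)$, it has a cocycle on a Hilbert space that is not a locally uniform limit of coboundaries.
\item[(2)] \cite[Theorem A and Section 2]{BFGM} If $G$ has $(T)$, every isometric representation on an $L^p$-space splits equivariantly as $E=E^G\oplus E'$, and there is $\kappa>0$ with $\sup_{s\in S}\|\pi(s)v-v\|\ge\kappa\|v\|$ for all $v\in E'$.
\item[(3)] \cite[Theorem 1.3]{BFGM} Property $(T)$ implies $FL^p$ for $1<p\le2$.
\end{enumerate}
\end{thm}

\section{Growth of harmonic cocycles}\label{S3}

In this section we prove Theorem \ref{A}. We first bound the average growth of a harmonic cocycle, and then produce harmonic cocycles whose average on $S$ equals their maximum.

We may assume that $G$ is second countable. Indeed, by the Kakutani--Kodaira theorem $G$ has a compact normal subgroup with second countable quotient, and this subgroup can be chosen in the kernel of any given action on a separable space. Passing to the quotient does not affect property $(T)$, and symmetric measures on the image of $S$ lift to $S$.

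\subsection{Superadditivity of moments}

\begin{prop}\label{super}
Let $2\le p<\infty$, let $\mu$ be a symmetric compactly supported probability measure on $G$, and let $b$ be a $\mu$-harmonic cocycle with values in $L^p(\Omega)$. Then $a_n=\|b\|_{L^p(\mu^{*n})}^p$ satisfies $a_{m+n}\ge a_m+a_n$. In particular $a_n\ge na_1$.
\end{prop}

For $p\ge3$ this comes from a scalar inequality of Cox and Kemperman \cite{CK}, whose short proof we include. For $2<p<3$ we use the whole sequence $(a_n)$.

\begin{proof}
Let $W_m,W_n'$ be independent with laws $\mu^{*m},\mu^{*n}$, where $m,n\geq0$. We have $\Ex\,b(W_m)=\mu^{*m}\cdot0=0$. Since $\mu$ is symmetric and $\|b(g^{-1}h)\|=\|b(g)-b(h)\|$, we also have $a_{m+n}=\Ex\|b(W_m)-b(W'_n)\|^p$. Take a jointly measurable version of $b$. For almost every $\omega\in\Omega$, the real random variables $U_m=b(W_m)(\omega)$ and $U'_n=b(W'_n)(\omega)$ are independent and centered with finite $p$-th moments, and
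\[
\Delta(m,n):=a_{m+n}-a_m-a_n=\int_\Omega\big(\Ex|U_m-U_n'|^p-\Ex|U_m|^p-\Ex|U_n'|^p\big)\,d\omega .
\]
For $p=2$ the integrand vanishes. For $p\ge3$, the function $F(x)=\Ex|x-U'_n|^p-|x|^p$ is convex, because
\[
F''(x)=p(p-1)\big(\Ex|x-U_n'|^{p-2}-|x|^{p-2}\big)\ge0
\]
by Jensen's inequality. Thus $\Ex F(U_m)\ge F(0)$, which says that the integrand is nonnegative.

Let $2<p<3$. By scaling, there is $c_p>0$ such that
\[
|x|^p=c_p\int_0^\infty\Big(\cos(sx)-1+\frac{s^2x^2}2\Big)\frac{ds}{s^{1+p}} .
\]
Put $\phi_m(s,\omega)=\Ex\exp(isU_m)$. The variables are centered, so the quadratic terms cancel and
\[
\Delta(m,n)=c_p\int_\Omega\int_0^\infty\operatorname{Re}\big[(1-\phi_m)\overline{(1-\phi_n)}\big]\frac{ds}{s^{1+p}}\,d\omega .
\]
Hence $\Delta$ is a positive semidefinite kernel. Taking a difference in each variable shows that the Hankel matrix $(d_{i+j})_{i,j\ge0}$ is positive semidefinite, where $d_k=a_{k+2}-2a_{k+1}+a_k$. By Hamburger's theorem, $d_k=\int_{\mathbb R}x^k\,d\zeta(x)$ for a finite positive measure $\zeta$. As $0\le a_k\le k^pa_1$, these moments grow at most polynomially, so $\zeta$ is supported in $[-1,1]$. Since $\Delta$ vanishes when $m=0$ or $n=0$, we obtain
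\[
\Delta(m,n)=\sum_{i<m}\sum_{j<n}d_{i+j}=\int_{[-1,1]}\Big(\sum_{i<m}x^i\Big)\Big(\sum_{j<n}x^j\Big)\,d\zeta(x).
\]
Both geometric sums are nonnegative on $[-1,1]$.
\end{proof}

\subsection{Balanced cocycles}

\begin{defn}
A cocycle $b$ is \emph{balanced} if there is a symmetric probability measure $\mu$ on $S$ such that $b$ is $\mu$-harmonic and $\|b(s)\|=D_b(1)$ for $\mu$-almost every $s$.
\end{defn}

The measure $\mu$ may be singular, and its support need not generate $G$.

\begin{prop}\label{balT}
Let $G$ act on a closed subspace $E$ of an $L^p$-space, and suppose that for some $\kappa>0$ we have $\sup_{s\in S}\|\pi(s)v-v\|\ge\kappa\|v\|$ for all $v\in E$. Then $b_x$ is balanced for some $x\in E$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the weak* compact convex set of symmetric probability measures on $S$, and put $\delta(x)=\max_{s\in S}\|b_x(s)\|$. We start with an observation. If $(z_j)$ is bounded and $\nu_j\in\mathcal P$, then
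\begin{equation}\label{uc}
\|\pi(\nu_j)z_j-z_j\|\to0\quad\Longrightarrow\quad\int\|\pi(s)z_j-z_j\|\,d\nu_j(s)\to0 .
\end{equation}
It suffices to check this for unit vectors. If $z_j^*$ is a norming functional for $z_j$, then $\langle\pi(s)z_j,z_j^*\rangle$ is at most $1$ and its $\nu_j$-mean tends to $1$. So $\|\pi(s)z_j+z_j\|\to2$ in $\nu_j$-probability, and uniform convexity gives \eqref{uc}.

Fix $0<t<1$. For $\nu\in\mathcal P$, the strict contraction $x\mapsto t(\nu\cdot x)$ has a unique fixed point $x(\nu)$. It depends continuously on $\nu$, since $\nu\mapsto\nu\cdot x$ is norm continuous for each $x$. Associate with $\nu$ the set
\[
\Big\{\nu'\in\mathcal P:\ \int\|b_{x(\nu)}(s)\|\,d\nu'(s)=\delta(x(\nu))\Big\}.
\]
It is convex, and it is nonempty because $\|b_x(s^{-1})\|=\|b_x(s)\|$. This correspondence has closed graph, so it has a fixed point by the Kakutani--Fan--Glicksberg theorem. Taking $t=t_j\to1$, we get $\nu_j\in\mathcal P$ and $x_j\in E$ with
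\begin{equation}\label{fp}
x_j=t_j(\nu_j\cdot x_j),\qquad\int\|b_{x_j}(s)\|\,d\nu_j(s)=\delta(x_j).
\end{equation}

Suppose that $\|x_j\|\to\infty$ along a subsequence, and put $z_j=x_j/\|x_j\|$. The first equation in \eqref{fp} gives $\|\pi(\nu_j)z_j-z_j\|\to0$. The second gives
\[
\kappa\le\int\|\pi(s)z_j-z_j\|\,d\nu_j(s)+\frac{2\delta(0)}{\|x_j\|},
\]
contradicting \eqref{uc}. So $(x_j)$ is bounded, and $\|\nu_j\cdot x_j-x_j\|\to0$.

After extraction, $x_j\to x$ weakly and $\nu_j\to\mu$ in $\mathcal P$. For $\xi\in E^*$, the map $s\mapsto\pi(s)^*\xi$ is weakly continuous with constant norm. It is therefore norm continuous, $E^*$ being uniformly convex. Hence $\pi(\nu_j)^*\xi\to\pi(\mu)^*\xi$ in norm, so $\nu_j\cdot x_j\to\mu\cdot x$ weakly. This proves $\mu\cdot x=x$.

Now \eqref{uc} applies to $z_j=x_j-x$, because $\pi(\nu_j)z_j-z_j=(\nu_j\cdot x_j-x_j)-(\nu_j\cdot x-x)$. Since $\delta$ is weakly lower semicontinuous,
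\[
\int\|b_x(s)\|\,d\mu(s)=\lim_j\int\|b_{x_j}(s)\|\,d\nu_j(s)=\lim_j\delta(x_j)\ge\delta(x).
\]
Thus $b_x$ is balanced.
\end{proof}

\begin{prop}\label{balH}
If $G$ does not have $(T)$, it has a nonzero balanced cocycle on a separable real Hilbert space.
\end{prop}

\begin{proof}
Take $\pi$ and a cocycle $b'$ as in Theorem \ref{known}(1), with real scalars. The space $Z^1(G,\pi)$ is complete for the norm $b\mapsto D_b(1)$, which defines locally uniform convergence. Let $V$ be a compact neighbourhood of the identity. Averaging $b(s)=b(sh)-\pi(s)b(h)$ over $h\in V$ shows that this norm is equivalent to the $L^2$-norm on $SV\cup V$. So $Z^1(G,\pi)$ is reflexive, and the closure of the cohomology class of $b'$ contains a cocycle $b\ne0$ minimizing $D_b(1)$.

Let $S_{\max}=\{s\in S:\|b(s)\|=D_b(1)\}$, a compact symmetric set. Suppose that $0$ is not in the closed convex hull of $\{b(s)+b(s^{-1}):s\in S_{\max}\}$. Then some vector $v$ satisfies $\langle v,b(s)+b(s^{-1})\rangle\ge1$ on a neighbourhood of $S_{\max}$. Since
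\[
\|b_{tv}(s)\|^2=\|b(s)\|^2-2t\langle v,b(s)+b(s^{-1})\rangle+O(t^2)
\]
uniformly on $S$, a small $t>0$ contradicts minimality. So $\int(b(s)+b(s^{-1}))\,d\nu(s)=0$ for a probability measure $\nu$ on $S_{\max}$, and the symmetrization of $\nu$ shows that $b$ is balanced. Finally, restrict to the closed span of $b(G)$, which is separable and invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $G$ has $(T)$, and let $b$ represent a nonzero class on $E=E^G\oplus E'$. Its component in $E^G$ is a homomorphism and so vanishes. By Theorem \ref{known}(2) and Proposition \ref{balT} applied to $E'$, the class contains a balanced cocycle. For this cocycle $a_1=D_b(1)^p$, and Proposition \ref{super} gives the claim.

If $G$ does not have $(T)$, Proposition \ref{balH} and the case $p=2$ of Proposition \ref{super} give a Hilbert space cocycle with $\|b\|_{L^2(\mu^{*n})}\ge\sqrt n\,D_b(1)>0$. The Gaussian construction transfers it to any $L^p$ without changing its norm.
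\end{proof}

\section{Cocycles of products of groups with property $(T)$}\label{S4}

This section contains the two lemmas behind our upper bounds. The first is a version of results of Dru\c tu--Nowak \cite{DN} and Marrakchi--de la Salle \cite[Section 6]{MS} that is uniform over direct powers. The second refines, for $L^p$-spaces, the splitting theorem \cite[Theorem C]{BFGM}.

Let $\Gamma$ be a countable group with $(T)$. Fix a symmetric probability measure $\mu=\mu_\Gamma$ with finite generating support and $\mu(1)\ge\frac12$. For $m\geq1$, let $\Gamma_1,\dots,\Gamma_m$ be the factors of $\Gamma^m$, let $\mu_i$ be the copy of $\mu$ on $\Gamma_i$, and let $\nu=\mu_1*\dots*\mu_m$. The constants $C$ and $\eta<1$ below depend only on $\Gamma$, $\mu$ and $p$, and in particular not on $m$.

\begin{lem}\label{harm}
Let $\Gamma^m$ act on an $L^p$-space $E$. For each $x\in E$ there is a point $h(x)$ with
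\[
\|\nu^{*j}\cdot x-h(x)\|\le C\eta^j\|\nu\cdot x-x\|\qquad(j\ge0).
\]
We have $h(g\cdot x)=h(x)$ for all $g\in\Gamma^m$, and $\mu_i\cdot h(x)=h(x)$ for all $i$. If the orbits are bounded, $h(x)$ is a fixed point.
\end{lem}

\begin{proof}
By $(T)$ there is $0<\lambda<1$ such that, in every unitary representation, $\mu$ has spectrum in $[0,\lambda]\cup\{1\}$. The same holds for $\nu$, which acts as a product of $m$ commuting operators of this kind. So $\nu^{*(j+1)}-\nu^{*j}$ has norm at most $\lambda^j$ in unitary representations. It has norm at most $2$ in every isometric representation. Stein's interpolation theorem, applied to \eqref{lamperti} when $p\ne2$, yields
\[
\|\pi(\nu)^{j+1}-\pi(\nu)^j\|\le2\eta^j .
\]
Thus there is an operator $P$ with $\|\pi(\nu)^j-P\|\le C\eta^j$ and $\pi(\nu)P=P\pi(\nu)=P$. Strict convexity of $E$ and $E^*$ gives $\pi(g)P=P\pi(g)=P$ for all $g$. Therefore $Pb_x$ is a homomorphism, and $Pb_x=0$. It follows that
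\[
\nu^{*(j+1)}\cdot x-\nu^{*j}\cdot x=(\pi(\nu)^j-P)(\nu\cdot x-x),
\]
which proves the first assertion. The map $h$ is affine with linear part $P$, so $h(g\cdot x)-h(x)=Pb_x(g)=0$. As $\mu_i$ commutes with $\nu$, we get $\mu_i\cdot h(x)=h(\mu_i\cdot x)=h(x)$. If $y$ is a fixed point, so is $h(x)=y+P(x-y)$.
\end{proof}

\begin{lem}\label{pyth}
Let $\Gamma^m$ act on an $L^p$-space, where $p\ge2$. For every point $x$ and every $g=g_1\cdots g_m$ with $g_i\in\Gamma_i$:
\[
-Cm\,\|\nu\cdot x-x\|\ \le\ \|b_x(g)\|-\Big(\sum_{i=1}^m\|b_x(g_i)\|^p\Big)^{1/p}\ \le\ C\,\|\nu\cdot x-x\|.
\]
\end{lem}

\begin{proof}
Put $c=b_{h(x)}$ and $v=h(x)-x$. Then $c(g)-b_x(g)=\pi(g)v-v$ and $\|v\|\le C\|\nu\cdot x-x\|$. If $p=2$ then $c=0$ and we are done, so let $p>2$.

Let $Z_i\subset\Omega$ be the union of the supports of the functions in $c(\Gamma_i)$. By the cocycle relation, $Z_i$ is $\Gamma_i$-invariant. Let $\gamma\in\Gamma_j$ with $j\ne i$. Both $h(x)$ and $\gamma\cdot h(x)$ are fixed by $\mu_i$, so their difference $u=c(\gamma)$ is $\pi(\Gamma_i)$-invariant. By H\"older's inequality and \eqref{lamperti}, the map $f\mapsto|u|^{p/2-1}f$ sends $L^p$ to $L^2$ and intertwines $\pi$ with $\pi_{1/2}$ on $\Gamma_i$. So $|u|^{p/2-1}c$ is a $\mu_i$-harmonic Hilbert space cocycle on $\Gamma_i$, and it vanishes by $(T)$.

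Thus the sets $Z_i$ are disjoint up to null sets, and $c(g)=\sum_ic(g_i)$. Hence
\[
\|c(g)\|^p=\sum_i\|c(g_i)\|^p .
\]
Since $\|c-b_x\|\le2\|v\|$ everywhere, the left inequality follows. Restricting to $Z_i$ gives the finer bound $\|c(g_i)\|\le\|b_x(g_i)\|+2\|\one_{Z_i}v\|$. By Minkowski's inequality, $\|c(g)\|\le(\sum_i\|b_x(g_i)\|^p)^{1/p}+2\|v\|$, and the right inequality follows.
\end{proof}

\section{Groups with slowly growing cocycles}\label{S5}

Here we prove Theorem \ref{B}. The group $G_r$ will be a semidirect product $M\rtimes K$ with $M$ abelian. We first prove the fixed point property needed for $K$. We then define $G_r$, show that it has $(T)$, and compute the growth of its cocycles.

\subsection{Brin--Thompson groups}

Let $\mathfrak C=\{0,1\}^{\mathbb N}$. A \emph{brick} in $\mathfrak C^k$ is a product of $k$ cylinders. The \emph{canonical} map between two bricks replaces the prefixes of the first by those of the second. The Brin--Thompson group $kV$ \cite{Br} consists of the homeomorphisms of $\mathfrak C^k$ that are canonical on each piece of a finite partition into bricks.

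Any two nonempty clopen sets can be cut into the same number of bricks. Consequently, every piecewise canonical bijection between proper clopen subsets extends to an element of $kV$. Also, $kV$ is transitive on proper nonempty clopen sets, and the elements supported in such a set form a group isomorphic to $kV$.

\begin{thm}[Sauer--Schesler {\cite[Theorem 1.1]{SS}}]
For all sufficiently large $k$, the group $kV$ has property $(T)$.
\end{thm}

Fix $k$ such that $kV$ and $\Lambda:=(2k)V$ have $(T)$. We write $\LC(X,F)$ for the group of locally constant maps from $X$ to $F$. In a given action, we call a subgroup \emph{bounded} if its orbits are.

\begin{lem}\label{lamp}
Let $F$ be a countable group with $(T)$, let $X=\mathfrak C^l$, and let $\LC(X,F)\rtimes lV$ act on an $L^p$-space with $p\ge2$. Then the subgroup of constant maps is bounded. If $lV$ is bounded, so is the whole group.
\end{lem}

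\begin{proof}
For $g\in F$ and $U$ clopen, let $g_U$ be the map equal to $g$ on $U$ and to $1$ elsewhere. Let $U$ be proper and nonempty, and split it into nonempty clopen sets $U_1,U_2$. The three embeddings $g\mapsto g_U,g_{U_1},g_{U_2}$ are conjugate under $lV$, and $g_U=g_{U_1}g_{U_2}$. Lemma \ref{pyth} gives
\[
\|b(g_U)\|=2^{1/p}\|b(g_U)\|+O(1)\qquad(g\in F).
\]
So $\{g_U:g\in F\}$ is bounded. This implies the first claim, as $g_X=g_Ug_{X\setminus U}$.

Suppose that $lV$ is bounded. Then $\|b(s_U)\|$ is bounded uniformly over $s\in\supp\mu_F$ and all clopen $U$. The maps that are constant on the pieces of a clopen partition form a group $F^m$, which is bounded by the first paragraph. Each element of $(\supp\mu_F)^m$ is a product of at most $|\supp\mu_F|$ elements $s_U$. By Lemma \ref{harm}, $F^m$ has a fixed point whose norm is bounded independently of the partition. Hence $\LC(X,F)$ is bounded.
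\end{proof}

\begin{lem}\label{BT}
The group $\Lambda$ has property $FL^p$ for every $p\ge2$.
\end{lem}

\begin{proof}
Consider an action of $\Lambda$, and write $\mathfrak C^{2k}=X_1\times X_2$ with $X_i=\mathfrak C^k$. Let $H_i\cong kV$ act on the factor $X_i$. Then $\Lambda$ contains $\LC(X_2,H_1)\rtimes H_2$ and $\LC(X_1,H_2)\rtimes H_1$. By the first part of Lemma \ref{lamp}, $H_1$ and $H_2$ are bounded. By the second, so are $\LC(X_2,H_1)$ and $\LC(X_1,H_2)$.

Let $U$ be the product of a proper brick of $X_1$ and a proper brick of $X_2$, and let $\Lambda_U\cong\Lambda$ be the subgroup supported in $U$. An element $g\in\Lambda_U$ is given on $U$ by canonical maps $A_i\times B_i\to A_i'\times B_i'$. Choose disjoint bricks $D_i$ that do not cover $X_1$, and factor these maps as
\[
A_i\times B_i\to D_i\times B_i\to D_i\times B_i'\to A_i'\times B_i'.
\]
Extending fibre by fibre, each arrow is realized for all $i$ at once by an element of $\LC(X_2,H_1)$ or $\LC(X_1,H_2)$. So $g$ agrees on $U$ with an element $w$ such that $\|b(w)\|$ is bounded independently of $g$. For $s$ in a finite generating set of $\Lambda_U$ we have $gsg^{-1}=wsw^{-1}$. Hence $s$ moves the point $g^{-1}\cdot0$ a distance bounded independently of $g$. By Lemma \ref{harm} for $\Lambda_U$, this point stays at bounded distance from $h(g^{-1}\cdot0)=h(0)$. So $\Lambda_U$ is bounded.

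Partition $\mathfrak C^{2k}$ into nonempty clopen sets $U_1,U_2,U_3$. The pointwise stabilizer $\Lambda_i$ of $U_i$ is conjugate to $\Lambda_U$, hence bounded. Given $g\in\Lambda$, choose a nonempty clopen set $W\subset U_1$ with $gW\subset U_j$ for some $j$, and let $i\notin\{1,j\}$. There are $g_1\in\Lambda_i$ such that $g_1g$ is the identity on $W$, and $g_2\in\Lambda_3$ such that $g_2W=U_1$. Then $g_2g_1gg_2^{-1}\in\Lambda_1$. So $\Lambda$ is bounded.
\end{proof}

\subsection{The groups $G_r$}

Write $r=\alpha/\beta$ with integers $\alpha>\beta\ge1$. The ring $R=\Z[t^{\pm1}]/(t^\alpha-2^\beta)$ is a free $\Z[\frac12]$-module with basis $1,t,\dots,t^{\alpha-1}$. Put $|\sum c_it^i|=\sum|c_i|2^{i/r}$ in this basis, so that $|tc|=2^{1/r}|c|$ and $|2c|=2|c|$.

Let $X=Y=\mathfrak C^{2k}$ carry the uniform probability measure, and denote by $\gamma'(x)\in2^{\Z}$ the Jacobian of $\gamma\in\Lambda$. Define
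\[
M=\LC(X\times Y,R),\qquad\|f\|=\Big(\int_X\Big(\int_Y|f(x,y)|\,dy\Big)^rdx\Big)^{1/r}.
\]
The following automorphisms $f\mapsto\tilde f$ of $M$ preserve this norm:
\begin{itemize}
\item multiplication by a locally constant function with values $\pm1$;
\item $\tilde f(x,\gamma_xy)=\gamma_x'(y)^{-1}f(x,y)$, where $x\mapsto\gamma_x\in\Lambda$ is locally constant;
\item $\tilde f(\gamma x,y)=t^{-\log_2\gamma'(x)}f(x,y)$, where $\gamma\in\Lambda$.
\end{itemize}
They generate the group $K=\LC(X,F)\rtimes\Lambda$, where $F=\LC(Y,\{\pm1\})\rtimes\Lambda$. We identify $\Lambda$ with the automorphisms of the third kind. By Lemma \ref{lamp}, $F$ has $(T)$. By Lemmas \ref{lamp} and \ref{BT}, $K$ has $FL^p$ for all $p\ge2$, and in particular it has $(T)$. We set
\[
G_r=M\rtimes K .
\]
This countable group acts on $M$ by affine isometries, and we write $g(0)\in M$ for the translation part of $g$.

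For a brick $U\subset X$, transport by the canonical map $X\to U$, without changing the values of functions, gives a subgroup $G_U\cong G_r$ that acts trivially over $X\setminus U$. The subgroups attached to disjoint bricks commute.

The \emph{base} of $f\in M$ is the set of $x$ with $f(x,\cdot)\ne0$. A \emph{copy} of $f$ is an element of its $K$-orbit. Fix bricks $X_0\subset X$ and $Y_0\subset Y$ of measure $\frac12$, and put $e=2t\,\one_{X_0\times Y_0}$, so that $\|e\|=1$.

\begin{lem}\label{copies}
\begin{enumerate}
\item[(1)] Let $f$ have base in $X_0$, and let $f_1,f_2$ be copies of $f$ whose bases are disjoint and do not cover $X$. Then $f_1+f_2$ is a copy of $tf$.
\item[(2)] Every $f\in M$ is a finite sum $\sum_if_i$, where $f_i$ is a copy of some $t^{j_i}e$, such that $\sum_i\|f_i\|^s\le C_{r,s}\|f\|^s$ for every $s>0$.
\item[(3)] The copies of $e$ generate $M$.
\end{enumerate}
\end{lem}

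\begin{proof}
(1) Cut the base of $f$ into bricks on which $f$ does not depend on $x$, and halve each brick. The restrictions of $tf$ to the union of the first halves and to the union of the second halves are copies of $f$. Elements of $K$ carrying them to $f_1$ and $f_2$ can be restricted to the two bases, glued, and extended to an element of $K$.

(2) First let $f\ne0$ be supported in $X_0\times Y_0$, with values in $\{0\}\cup2^\Z$. For each $x$ in its base, add to $\frac12f(x,\cdot)$ a function with values in $\{0\}\cup2^\Z$, supported in a proper clopen subset of $Y\setminus Y_0$, that raises the integral to the next power of $2^\beta=t^\alpha$. Do this in a locally constant way.

The resulting function on $Y$ can be cut into bricks on which it is constant and which carry equal mass. Their number is a power of $2$, so we can map them canonically onto an equal subdivision of $Y_0$. In this way an element of $K$ brings our function to the form $w(x)\cdot2\cdot\one_{Y_0}(y)$, where $w$ has values in $\{0\}\cup t^\Z$ and support in $X_0$. Similarly, extend $w$ to a proper part of $X\setminus X_0$, with values in $t^{\Z}$, so as to raise $\int|w|^r$ to the next power $2^j$ of $2$. The same cutting argument in $X$ then brings the function to $t^je$.

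We have found $f'$, with support disjoint from that of $f$, such that $\frac12f+f'$ is a copy of $t^je$ of norm at most $2^\beta\|f\|$. By a sign change, $\frac12f-f'$ is also a copy of $t^je$, and $f$ is the sum of these two.

A general $f$ is a sum of $8\alpha$ terms $\pm t^iu$ of norm at most $\|f\|$, where $u\ge0$ has values in $\Z[\frac12]$ and is supported in one of the four products of halves of $X$ and $Y$. Up to $K$, we may assume that this product is $X_0\times Y_0$. Let $u_l$ be, at each point, the $(l+1)$-st largest term of the finite binary expansion of $u$, or $0$ if there is none. Then $u=\sum_{l\ge0}u_l$ is a finite sum and $u_l\le2^{-l}u$. Apply the first case to each $u_l$.

(3) Let $M'$ be the subgroup generated by the copies of $e$. For $i\ge0$, the element $t^je$ is a sum of $2^i$ copies of $t^{j-i}e$ with disjoint bases. So $t^je\in M'$ for $j\ge0$. Changing the sign of one summand of $e$ shows that $2t^je\in M'$ for $j<0$. Hence $t^je=2^\beta t^{j-\alpha}e\in M'$ for all $j$, and (2) concludes.
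\end{proof}

\subsection{Property $(T)$ and failure of $FL^p$}

The next proof follows the classical approach to positive definite functions of a norm through exchangeability \cite{BDK}. The multiplicativity of extremal functions goes back to Thoma \cite{Th}.

\begin{prop}\label{T}
The group $G_r$ has property $(T)$.
\end{prop}

\begin{proof}
Let $\varphi$ be the Fourier transform of a $K$-invariant probability measure on the compact dual $\widehat M$. It is real because $-1\in K$. We claim that
\begin{equation}\label{pd}
1-\varphi(f)\le2\,(1-\varphi(e))\qquad(f\in M).
\end{equation}
This suffices. In an action on a Hilbert space, take a $K$-fixed point as the origin. By the theorems of Schoenberg and Bochner, \eqref{pd} applies to $\varphi=\exp(-s\|b\|^2)$ for each $s>0$. Letting $s\to0$ gives $\|b(f)\|^2\le2\|b(e)\|^2$ on $M$, so $b$ is bounded.

To prove \eqref{pd} we may assume that the measure is ergodic. Put $\varphi_j=\varphi(t^je)$, and let $\chi_f\in L^2(\widehat M)$ be the character defined by $f$. Let $f_1,f_2,\dots$ be copies of $t^je$ with disjoint bases converging to a point of $X$. By Lemma \ref{copies}(1), $\langle\chi_{f_i},\chi_{f_l}\rangle=\varphi_{j+1}$ for $i\ne l$. So the averages $\frac1n\sum_{i\le n}\chi_{f_i}$ converge in $L^2$ to some $u$ with $\|u\|^2=\varphi_{j+1}$.

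If $u'$ comes from another such sequence, converging to a different point, then likewise $\langle u,u'\rangle=\varphi_{j+1}$, whence $u=u'$. Thus $u$ does not depend on the sequence, and it is $K$-invariant. By ergodicity it equals its mean $\varphi_j$. We have proved
\begin{equation}\label{hor}
\varphi_{j+1}=\varphi_j^2\qquad(j\in\Z).
\end{equation}

Now let $f\in Re$. Halving $Y_0$ gives $2f=f_1+f_2$, where $f_1,f_2$ are copies of $f$ with disjoint supports. Then $f_1-f_2$ is a copy of $2f$, so
\[
\varphi(2f)=\int\operatorname{Re}\chi_{f_1}\operatorname{Re}\chi_{f_2}\ge\int(\operatorname{Re}\chi_{f_1}+\operatorname{Re}\chi_{f_2}-1)=2\varphi(f)-1 .
\]
In other words, $1-\varphi(2f)\le2(1-\varphi(f))$. Since $e=2^{\beta i}t^{-\alpha i}e$, iterating this and using \eqref{hor} gives $\varphi_0\ge0$ and
\[
1-\varphi_0\le2^{\beta i}\big(1-\varphi_0^{2^{-\alpha i}}\big)\qquad(i\ge1).
\]
If $\varphi_0>0$, the right side tends to $0$, because $\alpha>\beta$. Then $\varphi(e)=1$, and $\varphi\equiv1$ by Lemma \ref{copies}(3). If $\varphi_0=0$, then \eqref{pd} is trivial.
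\end{proof}

\begin{prop}\label{act}
For $p\ge2r$, the group $G_r$ acts on an $L^p$-space with $\|b(g)\|=\|g(0)\|^{r/p}$. In particular it does not have $FL^p$.
\end{prop}

\begin{proof}
The group $M_Y=\LC(Y,R)$, with the norm $\|u\|_1=\int_Y|u|$, embeds isometrically in an $L^1$-space. As $2r/p\le1$, the kernel $\|u-u'\|_1^{2r/p}$ is conditionally of negative type. So there is a map $\iota$ from $M_Y$ to a Hilbert space, with total image, such that $\iota(0)=0$ and $\|\iota(u)-\iota(u')\|=\|u-u'\|_1^{r/p}$. Bijective similarities of $M_Y$ of ratio $c$ extend uniquely to affine similarities of this Hilbert space, of ratio $c^{r/p}$. By the Gaussian construction they act on some $L^p(\Omega)$.

An element $g\in G_r$ acts on $M=\LC(X,M_Y)$ by a formula $(gf)(\gamma x)=g_x(f(x))$. Here $\gamma\in\Lambda$, and $g_x$ is a similarity of ratio $\gamma'(x)^{-1/r}$ that is locally constant in $x$. On $L^p(\Omega)$ its ratio is $\gamma'(x)^{-1/p}$. So the same formula defines an isometric action on $L^p(X;L^p(\Omega))$, whose cocycle is $b(g)=\iota\circ g(0)$.
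\end{proof}

\subsection{Growth of cocycles}

Fix a finite symmetric generating set $S_0$ of $G_r$.

\begin{prop}\label{growth}
Let $p>2$. There is $C=C(r,p,S_0)$ with the following property. For every cocycle $b$ of $G_r$ on an $L^p$-space with $\max_{S_0}\|b\|\le1$, there is $\sigma\in[0,C]$ such that
\begin{align*}
\|b(g)\|&\le C\big(1+\sigma\|g(0)\|^{r/p}\big)&&\text{for all }g\in G_r,\\
\|b(g)\|&\ge2^{j/p}\sigma-C&&\text{whenever $g(0)$ is a copy of }t^je .
\end{align*}
\end{prop}

\begin{proof}
Since $K$ has $(T)$ and $FL^p$, Lemma \ref{harm} gives a $K$-fixed point $o$ with $\|o\|\le C$. The function $\ell(f)=\|b_o(f)\|$ on $M$ is subadditive and $K$-invariant, and $\big|\|b(g)\|-\ell(g(0))\big|\le C$.

Let $U_1,U_2$ be two bricks halving $X_0$. If $f$ has base in $X_0$, it has copies with bases in $U_1$ and in $U_2$, and their sum is a copy of $tf$. Lemma \ref{pyth} applies to $G_{U_1}\times G_{U_2}$ by Proposition \ref{T}. It gives, with $C$ independent of $f$:
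\begin{equation}\label{scale}
|\ell(tf)-2^{1/p}\ell(f)|\le C .
\end{equation}
For $f\in M$ put $\ell_\infty(f)=\limsup_{j\to\infty}2^{-j/p}\ell(t^jf)$. This function is subadditive and $K$-invariant, and $\ell_\infty(tf)=2^{1/p}\ell_\infty(f)$. Summing \eqref{scale} over $f,tf,t^2f,\dots$ with geometric weights shows that $|\ell(f)-\ell_\infty(f)|\le C$ when $f$ has base in $X_0$. By invariance the same holds when $f$ has base in $X\setminus X_0$.

Set $\sigma=\ell_\infty(e)\le C$. On a copy $f$ of $t^je$ we have $\ell_\infty(f)=2^{j/p}\sigma=\sigma\|f\|^{r/p}$, which gives the lower bound. By Lemma \ref{copies}(2), $\ell_\infty(f)\le C\sigma\|f\|^{r/p}$ for all $f\in M$. Applying this to the restrictions of $g(0)$ to $X_0\times Y$ and to its complement gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Propositions \ref{T} and \ref{act}, only the growth estimate remains. As $G_r$ acts isometrically on $M$, we have $\|g(0)\|\le C|g|_{S_0}$. So Proposition \ref{growth} gives $D_b(n)=O(n^{r/p})$. If $b$ is unbounded then $\sigma>0$. The translation by $t^{\alpha i}e=2^{\beta i}e$ has word length $O(2^{\beta i})$, and its cocycle has norm at least $(2^{\beta i})^{r/p}\sigma-C$. Since $D_b$ is positive and nondecreasing, the lower bound follows.
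\end{proof}

\section{Generating sets with optimal growth}\label{S6}

We now prove Theorem \ref{C}. The idea is to choose generators among which the only large ones are involutions with very small supports. In a short word, these involutions either cancel or act on disjoint bricks. Throughout this section $C$ denotes constants that depend only on $p$.

\subsection{The construction}

Fix $N$. Using Lemma \ref{harm} for $\Lambda$, choose $d\ge1$ such that $C\eta^d\le1/N$ there, and put $Q=\supp\mu_\Lambda^{*d}$. This symmetric set contains $\supp\mu_\Lambda$, and in particular the identity.

Take a point of $X$ none of whose coordinates is eventually periodic. Any element of $\Lambda$ that fixes this point is the identity near it. Hence a small enough brick $A$ around the point has the following properties:
\begin{itemize}
\item every element of $Q^N$ is canonical on $A$;
\item two elements of $Q^N$ either agree on $A$ or send it to disjoint bricks;
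\item some brick $U$ is disjoint from all the $\gamma A$ with $\gamma\in Q^N$.
\end{itemize}
We define a group $G\supset\Lambda$, an involution $\tau\in G$ and a finite symmetric set $T\subset G$ as follows.

\smallskip\noindent\emph{If $p>2$}, fix a rational $r\in(1,p/2]$ and let $G=G_r$. Fix also a finite symmetric generating set $T_0$ of $G_{X_0}$, so that $\Lambda\cup T_0$ generates $G$. Let $T\subset G_U$ be a conjugate of $T_0$ by an element of $\Lambda$. Choose an integer $J$ with $2^J\ge N^r$, and a copy $e'$ of $t^Je$ with base $A$. Let $\tau\in G_A$ replace $f$ by $e'-f$ over $A$, and leave $f$ unchanged elsewhere.

\smallskip\noindent\emph{If $1<p\le2$}, let $\Lambda$ act on $L^2(X)$ by its Koopman representation. For a proper brick $B$, with halves $B',B''$ in the first coordinate, put $e_B=|B|^{-1/2}(\one_{B'}-\one_{B''})$. Let $\tau f=s_Af+e_A$, where $s_A\in\Lambda$ exchanges $A'$ and $A''$ canonically and fixes the rest of $X$. Let $G$ be the group of isometries of $L^2(X)$ generated by $\Lambda$ and $\tau$, and let $T=\emptyset$. This group does not depend on $A$. It contains the translation by $e_A$, so it fails $(T)$ and, by the Gaussian construction, $FL^p$.

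\smallskip
In both cases $G$ is generated by the finite symmetric set
\[
S=Q\cup T\cup\{q\tau q^{-1}:q\in Q\}.
\]

\begin{lem}\label{words}
If $|g|_S\le n\le N$, then $g=\tau_1\cdots\tau_mw$, where $m\le n$, $w$ is a product of at most $n$ elements of $Q\cup T$, and $\tau_i=\gamma_i\tau\gamma_i^{-1}$ with $\gamma_i\in Q^N$ and the bricks $A_i=\gamma_iA$ pairwise disjoint.
\end{lem}

\begin{proof}
Two involutions of the form $\gamma\tau\gamma^{-1}$, $\gamma\in Q^N$, are either equal or supported over disjoint bricks. They commute with each other and with $T$. In a word for $g$, move the letters $q\tau q^{-1}$ to the left. Each is conjugated by at most $N-1$ letters of $Q\cup T$, so it stays in this family. Then cancel repeated involutions.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{C}]
Let $G$ act on an $L^p$-space, with $D_b(1)\le1$ for the generating set $S$. The group $\Lambda$ has $FL^p$ by Lemma \ref{BT} or Theorem \ref{known}(3). So Lemma \ref{harm} provides a $\Lambda$-fixed point $o$ with
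\[
\|o\|\le C,\qquad\|\mu_\Lambda^{*d}\cdot0-o\|\le1/N .
\]
For $q\in Q$, the involution $\tau$ moves $q^{-1}\cdot0$ by at most $1$. By convexity it moves $\mu_\Lambda^{*d}\cdot0$ by at most $1$. Therefore
\begin{equation}\label{tau}
\|b_o(\gamma\tau\gamma^{-1})\|=\|b_o(\tau)\|\le1+2/N\qquad(\gamma\in\Lambda).
\end{equation}
Let $g=\tau_1\cdots\tau_mw$ be as in Lemma \ref{words}. Since $\|o\|\le C$, it is enough to bound $\|b_o(g)\|$.

\smallskip\noindent\emph{The case $p>2$.} We have $\|b_o\|\le C$ on $\Lambda\cup T$, hence on $T_0$, and hence on $S_0$. So Proposition \ref{growth} applies to $b_o$, after dividing by a constant. Its lower bound and \eqref{tau} give
\[
\sigma\le C2^{-J/p}\le CN^{-r/p}.
\]
As $\|w(0)\|\le CN$, its upper bound gives $\|b_o(w)\|\le C$.

Next consider $G_{A_1}\times\dots\times G_{A_m}\cong G^m$, with the measure $\nu$ of Section \ref{S4}. The translation part of an element of $\supp\nu$ takes its values in a finite subset of $R$ that depends only on $\mu_G$. Its norm is therefore at most $C$, and Proposition \ref{growth} gives $\|\nu\cdot o-o\|\le C$. By Lemma \ref{pyth} and \eqref{tau},
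\[
\|b_o(g)\|\le\|b_o(\tau_1\cdots\tau_m)\|+C\le m^{1/p}(1+2/N)+C\le n^{1/p}+C.
\]

\smallskip\noindent\emph{The case $p=2$.} Here $w\in\Lambda$ fixes $o$. The commuting involutions $\tau_i$ have a common fixed point. Take it as the origin and decompose the Hilbert space into their joint eigenspaces. For signs $\epsilon_i=\pm1$ we have $|\prod_i\epsilon_i-1|^2\le\sum_i|\epsilon_i-1|^2$. Hence $\|b_o(g)\|^2\le\sum_i\|b_o(\tau_i)\|^2$, and \eqref{tau} gives $\|b_o(g)\|\le\sqrt n+2$.

\smallskip\noindent\emph{The case $p<2$.} Let $n=4^j$ with $j\ge1$, the case $n=1$ being trivial. The element $g$ is the translation by $f=\sum_{i\le m}e_{A_i}$ composed with an element of $\Lambda$, so $b_o(g)=b_o(f)$. Choose further bricks $A_{m+1},\dots,A_n$ such that all the $A_i$ are disjoint and do not cover $X$, and put $f'=\sum_{i>m}e_{A_i}$.

Both functions $2^{-j}(f\pm f')$ lie in the $\Lambda$-orbit of $e_A$. To see this, map the $n$ half-bricks where the function is positive onto an equal subdivision of $A'$, and the $n$ half-bricks where it is negative onto an equal subdivision of $A''$. Taking each of the two functions $2^{j-1}$ times expresses $f$ as a sum of $2^j$ elements of this orbit. Thus
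\[
\|b_o(g)\|\le2^j\|b_o(e_A)\|=\sqrt n\,\|b_o(\tau)\|\le\sqrt n+2 .\qedhere
\]
\end{proof}

\section{Questions}\label{S7}

The generating set in Theorem \ref{C} depends on $N$. For a fixed generating set, Theorem \ref{B} gives exponents arbitrarily close to $1/p$, but it does not attain this value, since the proof of Proposition \ref{T} needs $r>1$.

\begin{ques}
Is there, for every $p>2$, a compactly generated group without $FL^p$ all of whose cocycles on $L^p$-spaces satisfy $D_b(n)=O(n^{1/p})$?
\end{ques}

For $1<p<2$, which is outside the range of Theorem \ref{LP}, we have shown that $\sqrt n$ is optimal only among bounds that are uniform in $(G,S)$.

\begin{ques}
Let $1<p<2$. Is there a compactly generated group without $(T)$ all of whose cocycles on $L^p$-spaces satisfy $D_b(n)=O(\sqrt n)$?
\end{ques}

\end{document}
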